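\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\sm}{\sigma}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\id}{\operatorname{id}}

\title[Tensor products of nonsimple C*-algebras]{Pure infiniteness and
the weak ideal property for tensor products of nonsimple C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We extend Kirchberg's theorems on tensor products of simple C*-algebras
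to the nonsimple case. No separability is assumed.
The main results are:
\begin{itemize}
\item
If $B$ is exact and has the Global Glimm Property, then the slice lemma
holds in an ideal preserving form. Every positive element of
$A \otimes_{\min} B$ dominates a direct sum of elementary tensors
which generates almost the same ideal.
\item
For such~$B$, the algebra $A \otimes_{\min} B$ always has the Global
Glimm Property, and it is purely infinite whenever $A$ is stably purely
infinite. The primitive ideal spaces are arbitrary, and neither factor
need be purely infinite or contain a projection.
\item
If $A$ and $B$ are exact, have topological dimension zero, and have no
elementary subquotients, then $A \otimes_{\min} B$ is purely infinite
if and only if $A$ or $B$ is traceless.
\item
The weak ideal property and residual~(SP) pass to minimal tensor
products when one factor is exact. This answers two questions of
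Pasnicu and Phillips.
\end{itemize}
\end{abstract}

\maketitle

A simple C*-algebra can contain both a finite and an infinite
projection~\cite{Rd2}, but this behavior does not survive a tensor
product. Kirchberg proved that if $A$ and $B$ are simple and not of
type~I, and $A$ is not stably finite, then $A \otimes_{\min} B$ is
purely infinite. If both factors are exact and stably finite, so is the
tensor product. (See Theorem 4.1.10 of~\cite{Rd1}.)
The key to this dichotomy is his slice lemma
(Lemma 4.1.9 of~\cite{Rd1}): every nonzero positive element of
$A \otimes_{\min} B$ dominates a nonzero elementary tensor.
The purpose of this paper is to prove nonsimple versions of the lemma
and of the dichotomy.

Earlier results on pure infiniteness of nonsimple tensor products
typically assume that one factor is already very regular.
It may be strongly purely infinite~\cite{KS}, purely infinite with the
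ideal property (Proposition~4.6 of~\cite{PR}), or
$\mathcal{Z}$-stable (Section~5 of~\cite{Rd3}).
Pasnicu and Phillips~\cite{PP} considered the behavior of weaker
regularity properties under tensor products with one factor exact.
They settled the case of topological dimension zero for separable
algebras and obtained partial results for the weak ideal property.
They left the general statements for the weak ideal property and for
residual~(SP) as Questions 3.14 and~3.15.

The obstacle to a nonsimple form of Kirchberg's theorem is that slicing
is local. Given $d \geq 0$ and a pair of irreducible representations
which does not annihilate~$d$, one finds an elementary tensor below $d$
which is not annihilated either (Lemma~2.15 of~\cite{BK}).
Finitely many such tensors, say~$L$, account for almost all of the
ideal generated by~$d$. However, they overlap, so their direct sum is
only known to lie below $L$ copies of~$d$. We show that the overlaps
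can be removed.

This is done in Section~\ref{Sec_Sep}.
In an exact C*-algebra with the Global Glimm Property, finitely many
hereditary subalgebras can be shrunk until they are almost orthogonal
relative to a given finite set, while each stays nonzero on a
prescribed compact set of primitive ideals (Theorem~\ref{T_Sep}).
Two ideas in the proof come from~\cite{OA}, where it is shown that pure
infiniteness implies strong pure infiniteness, and that for exact
algebras weak pure infiniteness does as well.
One is to shrink a subalgebra to a graph with freely chosen entries.
The other is to choose those entries using a failure of exactness.
In~\cite{OA}, the room for these constructions is provided by
infiniteness. We need only divisibility, so our theorem also covers
finite algebras, and this is what makes it useful for tensor products.

Section~\ref{Sec_Slice} contains the ideal preserving slice theorem
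(Theorem~\ref{T_Slice}).
In Section~\ref{Sec_PI} we deduce the main result,
Theorem~\ref{T_PI}, on pure infiniteness of tensor products, and the
dichotomy, Theorem~\ref{T_Dich}.
For arbitrary primitive ideal spaces, our infiniteness hypothesis
(Definition~\ref{D_Inf}(\ref{D_Inf_SPI})) is formally stronger than the
absence of traces. The two agree when the space is Hausdorff or has
topological dimension zero. We do not know whether the absence of
traces is always enough.
Section~\ref{Sec_WIP} answers the two questions from~\cite{PP}.
It is independent of Section~\ref{Sec_Sep}.

Throughout, $\otimes$ is the minimal tensor product, $\K$ is the
algebra of compact operators, and ideals are closed and two sided.
For $a \in A_+$ we set $\her (a) = \overline{a A a}$.
We write $\precsim$ for Cuntz subequivalence, $[a]$ for the class of
$a$ in the Cuntz semigroup $\Cu (A)$, and $a^{\oplus k}$ for the direct
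sum of $k$ copies of~$a$.
We call $a$ \emph{properly infinite} if $a \oplus a \precsim a$,
allowing $a = 0$.
The following standard facts about positive elements will be used
freely. (See Sections 2--4 of~\cite{KR}.)
\begin{enumerate}
\item
If $\| a - b \| < \ep$ then $(a - \ep)_+ \precsim b$.
\item
If $a$ is in the ideal generated by~$b$, then for every $\ep > 0$ there
is $m$ with $(a - \ep)_+ \precsim b^{\oplus m}$.
If also $b$ is properly infinite, then $a \precsim b$.
\item
If $a$ is in the closure of an upwards directed union of ideals, then
for every $\ep > 0$ the element $(a - \ep)_+$ is in one of them.
\item
Direct sums of properly infinite elements are properly infinite.
A C*-algebra is purely infinite if and only if all its positive
elements are properly infinite.
\end{enumerate}
Compact sets need not be Hausdorff.
The function $P \mapsto \| a + P \|$ on $\Prim (A)$ is lower
semicontinuous, and for $\ep > 0$ the set on which it is at least $\ep$
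is compact (3.3.2 and 3.3.7 of~\cite{Dx}).
The algebra $A$ has \emph{topological dimension zero} if $\Prim (A)$
has a base of compact open sets.

We end the introduction with the definitions of our hypotheses.

\begin{dfn}[\cite{KR2}, \cite{TV}]\label{D_GGP}
A C*-algebra $B$ has the \emph{Global Glimm Property} if for every
$b \in B_+$, $\ep > 0$, and $r \geq 1$, there is a homomorphism
$C_0 ((0, 1]) \otimes M_r \to \her (b)$ whose range generates an ideal
of $B$ containing $(b - \ep)_+$.
\end{dfn}

By Theorem~3.6 of~\cite{TV}, it is equivalent to require that whenever
$x' \ll x$ in $\Cu (B)$, there is $y$ with $2 y \leq x$ and
$x' \leq \infty \cdot y$.
The property excludes elementary subquotients. Conversely, it holds for
every algebra without elementary subquotients which has topological
dimension zero (Theorem~2.3 of~\cite{NTV}), in particular for every
simple nonelementary algebra.

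\begin{dfn}\label{D_Inf}
Let $A$ be a C*-algebra.
\begin{enumerate}
\item
$A$ is \emph{traceless} if every lower semicontinuous $2$-quasitrace on
$\K \otimes A$ takes only the values $0$ and~$\infty$.
\item\label{D_Inf_SPI}
We call $A$ \emph{stably purely infinite} if for every $a \in A_+$ and
$\ep > 0$ there is $k$ such that $m [(a - \ep)_+] \leq k [a]$ for
all~$m$.
\item
$A$ is \emph{almost divisible} if whenever $x' \ll x$ in $\Cu (A)$ and
$k \geq 1$, there is $y$ with $k y \leq x$ and $x' \leq (k + 1) y$.
\end{enumerate}
\end{dfn}

If $A$ is traceless, then all functionals on $\Cu (A)$ take only the
values $0$ and $\infty$ (Proposition~4.2 of~\cite{ERS}).
So, by Proposition 2.2.6 of~\cite{Rb}, for every $a \in A_+$,
$\ep > 0$, and $m \geq 1$, there is $k \geq 1$ such that
\begin{equation}\label{Eq_Traceless}
m k [(a - \ep)_+] \leq k [a].
\end{equation}

\section{Separation of hereditary subalgebras}\label{Sec_Sep}

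In this section we prove the separation theorem (Theorem~\ref{T_Sep}).
The main step, Proposition~\ref{P_Contr}, reduces the interaction
between two hereditary subalgebras by a universal factor.
Exactness enters only through Lemma~\ref{L_Unitaries}.

For a hereditary subalgebra $D \subset B$, let $p_D \in B^{**}$ be its
open projection. Representations of $B$ are extended normally
to~$B^{**}$. For $Y \subset \Prim (B)$, we write $\sm \in Y$ to mean
that $\sm$ is an irreducible representation whose kernel is in~$Y$.

\begin{dfn}\label{D_Full}
A hereditary subalgebra $D \subset B$ is \emph{full on~$Y$} if
$\sm (D) \neq 0$ for all $\sm \in Y$.
\end{dfn}

Let $\iota \in C_0 ((0, 1])$ be the function $\iota (t) = t$, and let
$e_{i, j}$ denote matrix units.

\begin{lem}\label{L_Cone}
Let $B$ be a C*-algebra, let $Y \subset \Prim (B)$ be compact, and let
$D \subset B$ be a hereditary subalgebra which is full on~$Y$.
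\begin{enumerate}
\item\label{L_Cone_1}
There is a positive contraction $e \in D$ such that
$\| \sm (e) \| = 1$ for all $\sm \in Y$.
\item\label{L_Cone_2}
If $B$ has the Global Glimm Property and $r \geq 1$, there is a
homomorphism $\psi \colon C_0 ((0, 1]) \otimes M_r \to D$ such that,
for every $\sm \in Y$, evaluation at~$1$ vanishes on
$\Ker (\sm \circ \psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
The open sets $\{ P \colon \| b + P \| > \gamma \}$, for $b \in D_+$
and $\gamma > 0$, cover~$Y$. Taking a finite subcover and adding the
corresponding elements, we get $b \in D_+$ and $\gamma > 0$ with
$\| \sm (b) \| > \gamma$ for all $\sm \in Y$.
Set $e = \min (b / \gamma, \, 1)$. This proves~(\ref{L_Cone_1}).

For~(\ref{L_Cone_2}), apply Definition~\ref{D_GGP} to $e$ with
$\ep = \frac{1}{2}$, getting a homomorphism $\psi_0$ such that
$\sm \circ \psi_0 \neq 0$ for all $\sm \in Y$.
By compactness there is $\beta \in (0, 1)$ such that
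$\| \sm (\psi_0 (\iota \otimes 1)) \| > \beta$ for all $\sm \in Y$.
Set $\kappa (t) = \min (t / \beta, \, 1)$ and
$\psi (f \otimes y) = \psi_0 ((f \circ \kappa) \otimes y)$.
For $\sm \in Y$ we then have
$\| \sm (\psi (\iota \otimes 1)) \| = 1$.
So the open subset of $(0, 1]$ which corresponds to
$\Ker (\sm \circ \psi)$ does not contain~$1$.
\end{proof}

\begin{lem}\label{L_Unitaries}
Let $B$ be exact, and let $h_1, \ldots, h_n \in B$ be contractions.
Then there are $r$ and unitaries $u_1, \ldots, u_n \in M_r$ such that
$\big\| \sum_{i = 1}^n h_i \otimes u_i \big\| < 3 \sqrt{n}$.
\end{lem}

\begin{proof}
Let $\lambda_1, \ldots, \lambda_n$ be the standard generators of
$C^*_{\mathrm{r}} (F_n)$.
By Theorem~B of~\cite{HT}, there are unitaries $u_i^{(r)} \in M_r$ such
that $\lambda_i \mapsto (u_i^{(r)})_{r \geq 1}$ defines an embedding of
$C^*_{\mathrm{r}} (F_n)$ in $Q = \prod_r M_r / \bigoplus_r M_r$.
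Exactness identifies $B \otimes Q$ with
$(B \otimes \prod_r M_r) / (B \otimes \bigoplus_r M_r)$. Hence
\[
\limsup_{r \to \infty} \Big\| \sum_i h_i \otimes u_i^{(r)} \Big\|
 = \Big\| \sum_i h_i \otimes \lambda_i \Big\|.
\]
By Proposition~1.1 of~\cite{HP}, the right hand side is at most twice
the larger of $\| \sum_i h_i^* h_i \|^{1/2}$ and
$\| \sum_i h_i h_i^* \|^{1/2}$, so is at most $2 \sqrt{n}$.
\end{proof}

\begin{lem}\label{L_Avoid}
Let $B$ be an exact C*-algebra with the Global Glimm Property.
Let $Y \subset \Prim (B)$ be compact, let $N \subset B$ be a hereditary
subalgebra which is full on~$Y$, and let $h_1, \ldots, h_{36} \in B$.
Then there are contractions $s_1, \ldots, s_{36} \in N$ such that
\[
\max_i \| \sm (h_i - s_i) \| > \tfrac{1}{4}
\]
for all $\sm \in Y$.
\end{lem}

\begin{proof}
Define contractions $h_i' = h_i \cdot \max (1, |h_i|)^{-1}$.
For every representation $\sm$ and every contraction~$s$,
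\begin{equation}\label{Eq_Clip}
\| \sm (h_i - h_i') \|
 = \max \big( 0, \, \| \sm (h_i) \| - 1 \big)
 \leq \| \sm (h_i - s) \|.
\end{equation}
Lemma~\ref{L_Unitaries} provides unitaries $u_i \in M_r$ with
$\| \sum_i h_i' \otimes u_i \| < 18$.
Choose $\psi \colon C_0 ((0, 1]) \otimes M_r \to N$ as in
Lemma \ref{L_Cone}(\ref{L_Cone_2}).
Set $s_i = \psi (\iota \otimes \overline{u}_i)$, where
$\overline{u}_i$ is the entrywise conjugate of~$u_i$.

Let $\sm \in Y$. Evaluation at~$1$ factors through $\sm \circ \psi$, so
\[
\Big\| \sum_i \sm (s_i) \otimes u_i \Big\|
 \geq \Big\| \sum_i \overline{u}_i \otimes u_i \Big\| = 36.
\]
Therefore $\sum_i \| \sm (h_i' - s_i) \| > 18$, and there is $i$ with
$\| \sm (h_i' - s_i) \| > \frac{1}{2}$.
Now (\ref{Eq_Clip}) gives $\| \sm (h_i - s_i) \| > \frac{1}{4}$.
\end{proof}

\begin{prp}\label{P_Contr}
Set $\dt = \frac{1}{100}$ and $\theta = (1 - \dt^2)^{1/2}$.
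Let $B$ be an exact C*-algebra with the Global Glimm Property, let
$c \in B$, and let $Y, Z \subset \Prim (B)$ be compact.
Let $D, E \subset B$ be hereditary subalgebras which are full on $Y$
and on $Z$ respectively.
Then there are hereditary subalgebras $D' \subset D$, full on~$Y$, and
$E' \subset E$, full on~$Z$, such that
\[
\| p_{D'} c p_{E'} \| \leq \theta \| p_D c p_E \|.
\]
\end{prp}

The subalgebra $D'$ will be supported on the graph of a column
$(s_1, \ldots, s_{36})$. If, in some representation, $c$ carries all of
$E$ close to this graph, then each $s_i$ can be read off from~$c$, by a
formula which does not involve the choice of the column.
Lemma~\ref{L_Avoid} rules this out.

\begin{proof}[Proof of Proposition~\ref{P_Contr}]
We may assume that $\| p_D c p_E \| = 1$.
Use Lemma~\ref{L_Cone} to choose a positive contraction $e \in E$ with
$\| \sm (e) \| = 1$ for all $\sm \in Z$, and a homomorphism
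$\psi \colon C_0 ((0, 1]) \otimes M_{37} \to D$ as there for the
set~$Y$. Index the matrix units by $0, 1, \ldots, 36$.
Choose $f_0, f_1, f_2 \in C_0 ((0, 1])$, with values in $[0, 1]$, such
that $f_0 (1) = 1$, $f_1 f_0 = f_0$, and $f_2 f_1 = f_1$. Define
\[
t_j = \psi (f_j \otimes e_{0, 0}) \quad (j = 0, 1, 2),
\qquad
v_i = \psi (f_2 \otimes e_{i, 0}) \quad (i = 0, 1, \ldots, 36).
\]
Then $v_i^* v_i = t_2^2$, $v_i^* v_j = 0$ for $i \neq j$,
$t_1 v_0 = t_1$, and $t_1 v_i = 0$ for $i \geq 1$.
Also, $\| \sm (t_0) \| = 1$ for all $\sm \in Y$.

We first choose the entries of the graph. Define
\[
x_0 = t_1 c e, \qquad
x_i = v_i^* c e \quad (i = 1, \ldots, 36), \qquad
b = x_0 x_0^*.
\]
Set $k (t) = \min (100, \, t^{-1})$ for $t > 0$ and $k (0) = 100$, and
define $h_i = x_i x_0^* k (b)$. The set
\[
Z' = \big\{ P \in \Prim (B) \colon \| b + P \| \geq \tfrac{1}{64} \big\}
\]
is compact, and $N = \her \big( (b - \frac{1}{100})_+ \big)$ is full
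on~$Z'$. Apply Lemma~\ref{L_Avoid} to $N$, $Z'$, and
$h_1, \ldots, h_{36}$, getting contractions
$s_1, \ldots, s_{36} \in N$.
Since $N \subset \her (t_1)$, we have $t_2 s_i = s_i$.
Since $b k (b)$ acts as the identity on~$N$, we have
\begin{equation}\label{Eq_hs}
h_i - s_i = (x_i - s_i x_0) x_0^* k (b),
\qquad \text{with} \quad \| x_0^* k (b) \| \leq 10.
\end{equation}

Next, we construct~$D'$. Define
\[
w = \Big( v_0 + \sum_{i = 1}^{36} v_i s_i \Big) t_0 \in D.
\]
The relations above give, for $i = 1, \ldots, 36$,
\begin{equation}\label{Eq_w}
t_1 w = t_0, \qquad
(v_i^* - s_i t_1) w = 0, \qquad
t_0^2 \leq w^* w \leq 37 t_0^2.
\end{equation}
In particular, $\| \sm (w w^*) \| \geq 1$ for all $\sm \in Y$.
So $D' = \her \big( (w w^* - \frac{1}{2})_+ \big)$ is full on~$Y$.
Set $g = \min (2 w w^*, \, 1) \in D$.
Then $g p_{D'} = p_{D'}$ and $(v_i^* - s_i t_1) g = 0$.

Now we construct~$E'$. Define
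\[
q = e (\theta^2 - c^* g^2 c) e, \qquad
z = e (q_+)^{1/2}, \qquad
E' = \her (z z^*) \subset E.
\]
Then
\begin{equation}\label{Eq_z}
z^* (\theta^2 - c^* g^2 c) z = (q_+)^2 \geq 0.
\end{equation}
Since $p_{E'}$ is the range projection of~$z$, it follows that
$\| p_{D'} c p_{E'} \| \leq \| g c p_{E'} \| \leq \theta$.

It remains to prove that $E'$ is full on~$Z$.
Suppose that $\sm \in Z$ and $\sm (E') = 0$.
Then $\sm (q) \leq 0$ by~(\ref{Eq_z}).
Let $\xi$ be any vector in the Hilbert space of~$\sm$, and set
$\zeta = \sm (p_D c e) \xi$.
The normalization of $c$ and the inequality $\sm (q) \leq 0$ give
\[
\| \zeta \| \leq \| \sm (e) \xi \|
\qquad \text{and} \qquad
\| \sm (g) \zeta \| \geq \theta \| \sm (e) \xi \|.
\]
Since $(1 - g)^2 \leq 1 - g^2$, we deduce that
\begin{equation}\label{Eq_Near}
\| \zeta - \sm (g) \zeta \| \leq \dt \| \sm (e) \xi \|.
\end{equation}

The vector $\sm (g) \zeta$ is in the closure of the range of $\sm (w)$.
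By~(\ref{Eq_w}), every vector $\eta$ in this subspace satisfies
$\| \sm (t_1) \eta \| \geq \frac{1}{7} \| \eta \|$. Therefore
\[
\| \sm (x_0) \xi \| = \| \sm (t_1) \zeta \|
 \geq \big( \tfrac{\theta}{7} - \dt \big) \| \sm (e) \xi \|
 \geq \tfrac{1}{8} \| \sm (e) \xi \|.
\]
Since $\xi$ is arbitrary and $\| \sm (e) \| = 1$, we get $\sm \in Z'$.

On the other hand, (\ref{Eq_Near}) also gives
\[
\| \sm (x_i - s_i x_0) \xi \|
 = \big\| \sm (v_i^* - s_i t_1) \big( \zeta - \sm (g) \zeta \big) \big\|
 \leq 2 \dt \| \xi \|.
\]
By~(\ref{Eq_hs}), we conclude that
$\| \sm (h_i - s_i) \| \leq 20 \dt < \frac{1}{4}$ for every~$i$.
This contradicts the choice of $s_1, \ldots, s_{36}$.
\end{proof}

\begin{thm}\label{T_Sep}
Let $B$ be an exact C*-algebra with the Global Glimm Property, let
$F \subset B$ be finite, and let $\ep > 0$.
For $l = 1, \ldots, L$, let $Y_l \subset \Prim (B)$ be compact, and let
$D_l \subset B$ be a hereditary subalgebra which is full on~$Y_l$.
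Then there are positive contractions $e_l \in D_l$ such that:
\begin{enumerate}
\item
$\| \sm (e_l) \| = 1$ for all $l$ and all $\sm \in Y_l$.
\item
$\| e_l c e_m \| < \ep$ whenever $l \neq m$ and $c \in F$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $l \neq m$ and $c \in F$. Finitely many applications of
Proposition~\ref{P_Contr} shrink $D_l$ and $D_m$ so that
$\| p_{D_l} c p_{D_m} \| < \ep$, while keeping them full on $Y_l$
and~$Y_m$. This estimate persists under further shrinking.
Treat the finitely many triples $(l, m, c)$ in turn, and then apply
Lemma \ref{L_Cone}(\ref{L_Cone_1}).
\end{proof}

\begin{qst}\label{Q_Exact}
Does Theorem~\ref{T_Sep} hold without exactness?
\end{qst}

\section{An ideal preserving slice theorem}\label{Sec_Slice}

We now apply Theorem~\ref{T_Sep} to tensor products.
We begin with the known description of their ideals.
A \emph{product ideal} in $A \otimes B$ is one of the form
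$I_1 \otimes I_2$, for ideals $I_1 \subset A$ and $I_2 \subset B$.

\begin{prp}\label{P_Ideals}
Let $A$ and $B$ be C*-algebras, one of which is exact, and let
$J \subset A \otimes B$ be an ideal.
\begin{enumerate}
\item\label{P_Ideals_1}
$J$ is generated by the product ideals it contains.
\item\label{P_Ideals_2}
If $d \in A \otimes B$ and $d \notin J$, there are irreducible
representations $\pi$ of $A$ and $\sm$ of $B$ such that
$(\pi \otimes \sm) (J) = 0$ and $(\pi \otimes \sm) (d) \neq 0$.
\item\label{P_Ideals_3}
For ideals $I_1 \subset A$ and $I_2 \subset B$, the kernel of
$A \otimes B \to (A / I_1) \otimes (B / I_2)$ is
$I_1 \otimes B + A \otimes I_2$.
\end{enumerate}
\end{prp}

\begin{proof}
Part~(\ref{P_Ideals_1}) is contained in Propositions 2.16 and~2.17
of~\cite{BK}. Part~(\ref{P_Ideals_3}) follows, because a product ideal
in the kernel is contained in $I_1 \otimes B$ or in $A \otimes I_2$.

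Part~(\ref{P_Ideals_2}) is Tomiyama's property~(F). We derive it
from~(\ref{P_Ideals_1}).
Let $W \subset \Prim (A) \times \Prim (B)$ be the union of the
rectangles $\Prim (I_1) \times \Prim (I_2)$ for which
$I_1 \otimes I_2 \subset J$.
Let $J'$ be the intersection of the kernels of the representations
$\pi \otimes \sm$ for which the pair of kernels of $\pi$ and $\sm$ is
not in~$W$. Then $J \subset J'$, and it suffices to show that every
product ideal $I_1 \otimes I_2 \subset J'$ is contained in~$J$.

For such an ideal, $\Prim (I_1) \times \Prim (I_2) \subset W$.
Fix $b \in (I_2)_+$ and $\ep > 0$, and consider the ideal
$M = \{ a \in A \colon a \otimes (b - \ep)_+ \in J \}$.
Given $P \in \Prim (I_1)$, cover the compact set
$\{ P \} \times \{ Q \colon \| b + Q \| \geq \ep \}$ by finitely many
of the rectangles which define~$W$, each containing $P$ in its first
factor. The intersection of the corresponding ideals of $A$ is
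contained in~$M$, and is not contained in~$P$.
As $P$ is arbitrary, $I_1 \subset M$.
Letting $b$ and $\ep$ vary, we get $I_1 \otimes I_2 \subset J$.
\end{proof}

The next lemma is a form of Kirchberg's slice lemma, close to
Lemma~2.15 of~\cite{BK}. We need the estimate to hold for all positive
contractions in a hereditary subalgebra, so that the subalgebra can be
shrunk later.

\begin{lem}\label{L_Local}
Let $A$ and $B$ be C*-algebras, and let $d \in (A \otimes B)_+$.
Let $\pi$ and $\sm$ be irreducible representations of $A$ and $B$ such
that $(\pi \otimes \sm) (d) \neq 0$.
Then there are $x \in A$, a positive contraction $a \in A$ with
$\| \pi (a) \| = 1$, and a hereditary subalgebra $D \subset B$ with
$\sm (D) \neq 0$, such that every positive contraction $e \in D$
satisfies
\begin{equation}\label{Eq_Local}
\big\| (x \otimes e)^* d (x \otimes e) - a \otimes e^2 \big\|
 \leq \tfrac{1}{8}.
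\end{equation}
Consequently
$(a - \frac{1}{2})_+ \otimes (e^2 - \frac{1}{2})_+ \precsim d$ for all
such~$e$.
\end{lem}

\begin{proof}
The positive operator $(\pi \otimes \sm) (d)$ is nonzero on some
product vector. So there is a vector state $\varphi$ of $\sm$ such that
$a_0 = (\id_A \otimes \varphi) (d)$ satisfies $\pi (a_0) \neq 0$.
By functional calculus, choose $x \in C^* (a_0)$ such that
$a = x^* a_0 x$ is a contraction with $\| \pi (a) \| = 1$.

Since $\varphi$ is pure, Proposition~2.2 of~\cite{AAP} provides a net
of positive contractions $e_{\lambda} \in B$ such that
$\varphi (e_{\lambda}) = 1$ and
$\| e_{\lambda} c e_{\lambda} - \varphi (c) e_{\lambda}^2 \| \to 0$ for
all $c \in B$.
Approximating $d$ by sums of elementary tensors, we find a member $e_0$
of this net with
\[
\big\| (x \otimes e_0)^* d (x \otimes e_0) - a \otimes e_0^2 \big\|
 \leq \tfrac{1}{32}.
\]
Set $D = \her \big( (e_0 - \frac{1}{2})_+ \big)$.
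Then $\sm (D) \neq 0$.
Every positive contraction $e \in D$ can be written as $e = e_0 y$ with
$y \in B$ and $\| y \| \leq 2$. This gives~(\ref{Eq_Local}).

The last statement follows from~(\ref{Eq_Local}) and the inequality
\begin{equation}\label{Eq_Cut}
\big( a - \tfrac{1}{2} \big)_+ \otimes \big( e^2 - \tfrac{1}{2} \big)_+
 \leq \big( a \otimes e^2 - \tfrac{1}{4} \big)_+,
\end{equation}
which is checked pointwise on the joint spectrum.
\end{proof}

\begin{thm}\label{T_Slice}
Let $B$ be an exact C*-algebra with the Global Glimm Property, and let
$A$ be any C*-algebra. Let $d \in (A \otimes B)_+$ and let $\ep > 0$.
Then there are $a_1, \ldots, a_L \in A_+$ and
$b_1, \ldots, b_L \in B_+$ such that:
\begin{enumerate}
\item\label{T_Slice_1}
$(a_1 \otimes b_1) \oplus \cdots \oplus (a_L \otimes b_L) \precsim d$.
\item\label{T_Slice_2}
$(d - \ep)_+$ is in the ideal generated by
$a_1 \otimes b_1, \ldots, a_L \otimes b_L$.
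\end{enumerate}
\end{thm}

\begin{proof}
Call $(x, a, D)$ a \emph{slice} if $x \in A$, $a \in A$ is a positive
contraction, $D \subset B$ is a hereditary subalgebra, and
(\ref{Eq_Local}) holds for all positive contractions $e \in D$.
Let $J$ be the ideal generated by all elements
$(a - \frac{1}{2})_+ \otimes y$, for slices $(x, a, D)$ and
$y \in D_+$.
Proposition \ref{P_Ideals}(\ref{P_Ideals_2}) and Lemma~\ref{L_Local}
show that $d \in J$.
So there are finitely many slices $(x_l, a_l', D_l)$, elements
$y_l \in (D_l)_+$, and $\gamma > 0$, such that $(d - \ep)_+$ is in the
ideal generated by the elements
\[
\big( a_l' - \tfrac{1}{2} \big)_+ \otimes (y_l - \gamma)_+,
\qquad l = 1, \ldots, L.
\]
The set
$Y_l = \{ P \in \Prim (B) \colon \| y_l + P \| \geq \gamma \}$ is
compact, and $D_l$ is full on~$Y_l$.

Choose a finite sum $d_0 = \sum_j g_j \otimes c_j$ such that
$\| x_l \| \| x_m \| \| d - d_0 \| < \frac{1}{16 L}$ for all $l$
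and~$m$. Apply Theorem~\ref{T_Sep}, with the finite set of
elements~$c_j$ and a sufficiently small tolerance.
We get positive contractions $e_l \in D_l$ such that
$\| \sm (e_l) \| = 1$ for all $\sm \in Y_l$, and
\[
\big\| (x_l \otimes e_l)^* d (x_m \otimes e_m) \big\| < \frac{1}{8 L}
\]
whenever $l \neq m$.
Let $R$ be the row $(x_1 \otimes e_1, \ldots, x_L \otimes e_L)$.
The off diagonal part of $R^* d R \in M_L (A \otimes B)$ has norm less
than~$\frac{1}{8}$. Using (\ref{Eq_Local}) on the diagonal, we get
\[
\Big\| R^* d R - \bigoplus_{l = 1}^L a_l' \otimes e_l^2 \Big\|
 < \frac{1}{4}.
\]

Set $a_l = (a_l' - \frac{1}{2})_+$ and $b_l = (e_l^2 - \frac{1}{2})_+$.
By~(\ref{Eq_Cut}),
\[
\bigoplus_{l = 1}^L a_l \otimes b_l
 \leq \bigoplus_{l = 1}^L \big( a_l' \otimes e_l^2 - \tfrac{1}{4} \big)_+
 \precsim R^* d R \precsim d.
\]
This is~(\ref{T_Slice_1}).
An irreducible representation of $B$ which does not annihilate
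$(y_l - \gamma)_+$ is in~$Y_l$, so does not annihilate~$b_l$.
Thus $(y_l - \gamma)_+$ is in the ideal generated by~$b_l$, and
(\ref{T_Slice_2}) follows.
\end{proof}

\begin{cor}\label{C_GGP}
Let $B$ be an exact C*-algebra with the Global Glimm Property.
Then $A \otimes B$ has the Global Glimm Property for every
C*-algebra~$A$.
\end{cor}

\begin{proof}
We verify the condition stated after Definition~\ref{D_GGP}.
Let $x' \ll x$ in $\Cu (A \otimes B)$.
Choose $d \in (\K \otimes A \otimes B)_+$ and $\ep > 0$ with $x = [d]$
and $x' \leq [(d - 2 \ep)_+]$.
Apply Theorem~\ref{T_Slice} with $\K \otimes A$ in place of~$A$.
There is $\gamma > 0$ such that $(d - 2 \ep)_+$ is in the ideal
generated by the elements $a_l \otimes (b_l - \gamma)_+$.
Choose $c_l \in B_+$ such that $2 [c_l] \leq [b_l]$ and
$(b_l - \gamma)_+$ is in the ideal generated by~$c_l$.
Then $y = \sum_l [a_l \otimes c_l]$ satisfies $2 y \leq x$ and
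$x' \leq \infty \cdot y$.
\end{proof}

\section{Pure infiniteness of tensor products}\label{Sec_PI}

Theorem~\ref{T_Slice} reduces pure infiniteness of $A \otimes B$ to a
question about elementary tensors. There, the infiniteness of one
factor can be combined with the divisibility of the other.
We first give conditions under which an algebra is stably purely
infinite. Recall that $A$ is \emph{weakly purely infinite} if there is
$n$ such that $a^{\oplus n}$ is properly infinite for all $a \in A_+$.

\begin{prp}\label{P_SPI}
A C*-algebra $A$ is stably purely infinite in each of the following
cases:
\begin{enumerate}
\item\label{P_SPI_1}
$A$ is weakly purely infinite.
\item\label{P_SPI_2}
$A$ is traceless and has topological dimension zero.
\item\label{P_SPI_3}
$A$ is traceless and $\Prim (A)$ is Hausdorff.
\end{enumerate}
\end{prp}

\begin{proof}
Let $a \in A_+$. It suffices to prove the following claim.
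For every irreducible representation $\pi$ with $\pi (a) \neq 0$, there
are $k$ and a properly infinite element $w \in M_k (A)_+$, not
annihilated by~$\pi$, such that $w \precsim a^{\oplus k}$.
Indeed, $(a - \ep)_+$ is then in the ideal generated by finitely many
such elements. Their direct sum is properly infinite, so dominates
$(a - \ep)_+^{\oplus m}$ for every~$m$, and it is dominated by a
multiple of~$a$.

In case~(\ref{P_SPI_1}), take $w = a^{\oplus n}$.

In case~(\ref{P_SPI_2}), choose an ideal $I$, contained in the ideal
generated by~$a$, such that $\Prim (I)$ is compact and
$\pi (I) \neq 0$. The hereditary subalgebra $\her (a) \cap I$ is full
on $\Prim (I)$. By Lemma \ref{L_Cone}(\ref{L_Cone_1}), it contains a
positive element $y$ such that $(y - \frac{1}{2})_+$ generates~$I$.
Choose $m$ with $[(y - \frac{1}{4})_+] \leq m [(y - \frac{1}{2})_+]$.
By~(\ref{Eq_Traceless}), there is $k$ such that
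\[
2 k \big[ (y - \tfrac{1}{4})_+ \big]
 \leq 2 m k \big[ (y - \tfrac{1}{2})_+ \big]
 \leq k \big[ (y - \tfrac{1}{4})_+ \big].
\]
Take $w = (y - \frac{1}{4})_+^{\oplus k}$.

In case~(\ref{P_SPI_3}), $A$ is a continuous $C_0 (X)$-algebra over
$X = \Prim (A)$, with simple fibers. Let $x = \Ker (\pi)$, and choose
$\dt > 0$ with $\| a (x) \| > 4 \dt$.
Simplicity gives $m$ such that
$[(a (x) - \dt)_+] \leq m [(a (x) - 4 \dt)_+]$.
So (\ref{Eq_Traceless}) gives $k$ such that
\[
2 k [(a (x) - \dt)_+] \leq k [(a (x) - 3 \dt)_+].
\]
Hence there is a $k \times 2 k$ matrix $z$ over $A$ such that
$z^* (a - 3 \dt)_+^{\oplus k} z - (a - \dt)_+^{\oplus 2 k}$ has norm
less than $\dt$ at~$x$, and therefore on a compact neighborhood $N$
of~$x$. It follows that the restriction of
$(a - 2 \dt)_+^{\oplus k}$ to $N$ is properly infinite.
Choose $f \in C_0 (X)_+$, supported in~$N$, with $f (x) = 1$.
Since $f$ acts centrally, $w = f \cdot (a - 2 \dt)_+^{\oplus k}$ is
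properly infinite. This proves the claim.
\end{proof}

\begin{lem}\label{L_Elem}
Let $A$ and $B$ be C*-algebras. Assume one of the following:
\begin{enumerate}
\item\label{L_Elem_1}
$A$ is stably purely infinite and $B$ has the Global Glimm Property.
\item\label{L_Elem_2}
$A$ is traceless and $B$ is almost divisible.
\end{enumerate}
Then $a \otimes b$ is properly infinite for all $a \in A_+$ and
$b \in B_+$.
\end{lem}

\begin{proof}
Let $\ep > 0$, and set $a' = (a - \ep)_+$ and $b' = (b - \ep)_+$.
We find $k$, $m$, and $c \in (\K \otimes B)_+$ such that
\[
2 m [a'] \leq k [a], \qquad k [c] \leq [b], \qquad [b'] \leq m [c].
\]
In case~(\ref{L_Elem_1}), choose $k$ as in
Definition \ref{D_Inf}(\ref{D_Inf_SPI}).
Apply Definition~\ref{D_GGP} to $b$ with $r = k$ and with
$\frac{\ep}{2}$ in place of~$\ep$, and let $c$ be the image of
$\iota \otimes e_{1, 1}$. Then choose $m$ with $[b'] \leq m [c]$.
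In case~(\ref{L_Elem_2}), use~(\ref{Eq_Traceless}) to choose $k$ with
$4 k [a'] \leq k [a]$. Get $c$ from almost divisibility, and take
$m = 2 k$.

In both cases,
\[
2 [a' \otimes b'] \leq 2 m [a' \otimes c]
 \leq k [a \otimes c] \leq [a \otimes b].
\]
Now let $\ep \to 0$.
\end{proof}

\begin{thm}\label{T_PI}
Let $B$ be an exact C*-algebra with the Global Glimm Property, and let
$A$ be a C*-algebra. Then $A \otimes B$ is purely infinite in each of
the following cases:
\begin{enumerate}
\item\label{T_PI_1}
$A$ is stably purely infinite.
\item\label{T_PI_2}
$B$ is stably purely infinite and $A$ has the Global Glimm Property.
\item\label{T_PI_3}
$A$ is traceless and $B$ is almost divisible.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{L_Elem}, with the factors exchanged in
case~(\ref{T_PI_2}), every elementary tensor of positive elements is
properly infinite. Let $d \in (A \otimes B)_+$ and let $\ep > 0$.
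Choose $a_l$ and $b_l$ as in Theorem~\ref{T_Slice}, and set
$y = \bigoplus_l a_l \otimes b_l$.
Then $y$ is properly infinite, and the ideal it generates contains
$(d - \ep)_+ \oplus (d - \ep)_+$. So
\[
(d - \ep)_+ \oplus (d - \ep)_+ \precsim y \precsim d.
\]
Since $\ep$ is arbitrary, $d$ is properly infinite.
\end{proof}

For nonexact algebras, it is not known whether weak pure infiniteness
implies pure infiniteness (see~\cite{OA}), and we do not settle this.
Theorem~\ref{T_PI} does show that the difference disappears on
tensoring with any exact algebra with the Global Glimm Property.

The following corollary is the only statement in the paper whose proof
uses a result of~\cite{OA}.

\begin{cor}\label{C_OInf}
In each case of Theorem~\ref{T_PI}, the algebra $A \otimes B$ is
strongly purely infinite. If $A$ and $B$ are also separable and
nuclear, then
$A \otimes B \otimes \mathcal{O}_{\infty} \cong A \otimes B$.
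\end{cor}

\begin{proof}
Purely infinite C*-algebras are strongly purely infinite by Theorem~1.1
of~\cite{OA}. Separable nuclear strongly purely infinite C*-algebras
absorb $\mathcal{O}_{\infty}$ by \cite{KR2} and~\cite{Kr}.
\end{proof}

Here is the nonsimple form of Kirchberg's dichotomy.
By~\cite{NTV}, the hypotheses hold whenever $A$ and $B$ are exact, have
topological dimension zero, and have no elementary subquotients.

\begin{thm}\label{T_Dich}
Let $A$ and $B$ be exact C*-algebras with the Global Glimm Property.
Assume that each of them either has topological dimension zero or has
Hausdorff primitive ideal space. Then the following are equivalent:
\begin{enumerate}
\item\label{T_Dich_1}
$A \otimes B$ is purely infinite.
\item\label{T_Dich_2}
At least one of $A$ and $B$ is traceless.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{P_SPI} and Theorem~\ref{T_PI} show that
(\ref{T_Dich_2}) implies~(\ref{T_Dich_1}).

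Suppose that neither algebra is traceless.
Pure infiniteness is preserved by stabilization, so we may assume that
both are stable. On exact C*-algebras, lower semicontinuous
$2$-quasitraces are traces (\cite{Hg} and Remark~2.29 of~\cite{BK}).
So there are a lower semicontinuous trace $\tau$ on $A$ and $a \in A_+$
with $0 < \tau (a) < \infty$.
For small $\ep > 0$, the restriction of $\tau$ to
$A_0 = \her ((a - \ep)_+)$ is bounded and nonzero.
Choose $B_0 \subset B$ in the same way.
The hereditary subalgebra $A_0 \otimes B_0$ of $A \otimes B$ has a
nonzero bounded trace, so is not purely infinite.
Therefore $A \otimes B$ is not purely infinite.
\end{proof}

In Proposition~4.6 of~\cite{PR}, both factors have the ideal property
and one is purely infinite. In the separable case, the same conclusion
can be reached with no factor having either property.

\begin{cor}\label{C_IP}
Let $A$ and $B$ be separable C*-algebras with topological dimension
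zero and no elementary subquotients. Assume that at least one of them
is exact and that at least one of them is traceless.
Then $A \otimes B$ is purely infinite and has the ideal property.
\end{cor}

\begin{proof}
Both algebras have the Global Glimm Property by~\cite{NTV}.
We may assume that $B$ is exact.
By Proposition~\ref{P_SPI}, case (\ref{T_PI_1}) or case~(\ref{T_PI_2})
of Theorem~\ref{T_PI} applies, so $A \otimes B$ is purely infinite.
It has topological dimension zero by Theorem~3.6 of~\cite{PP}, and
hence the ideal property by Proposition~2.11 of~\cite{PR}.
\end{proof}

Some divisibility hypothesis on $B$ is necessary.

\begin{exa}\label{E_Elem}
Let $A$ be the simple nuclear C*-algebra of~\cite{Rd2}, which contains
a nonzero finite projection and an infinite projection.
It is traceless, so stably purely infinite by Proposition~\ref{P_SPI},
but it is not purely infinite.
If $B$ has a nonzero elementary subquotient, then $A \otimes B$ has a
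subquotient which is Morita equivalent to~$A$.
So $A \otimes B$ is not purely infinite.
\end{exa}

\begin{qst}\label{Q_Traceless}
In Theorem \ref{T_PI}(\ref{T_PI_1}), is it enough to assume that $A$ is
traceless? Can the Global Glimm Property be replaced by the absence of
elementary subquotients?
\end{qst}

\section{The weak ideal property and residual (SP)}\label{Sec_WIP}

We recall two definitions from~\cite{PP2}.
A C*-algebra $A$ has the \emph{weak ideal property} if every nonzero
subquotient of $\K \otimes A$ contains a nonzero projection.
It has \emph{residual~(SP)} if every nonzero hereditary subalgebra of
every quotient of $A$ contains a nonzero projection.

Theorem~3.10 of~\cite{PP} gives the weak ideal property for
$A \otimes B$ when both factors are separable and have this property,
one is exact, and one has the ideal property. The proof there starts
from a point of the primitive ideal space and lifts a projection to a
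neighborhood. We instead choose the subquotients by maximality, and no
lifting is needed.

\begin{lem}\label{L_Proj}
Let $A$ and $B$ be C*-algebras, one of which is exact.
Assume that every nonzero subquotient of $A$, and every nonzero
subquotient of~$B$, contains a nonzero projection.
Then every nonzero quotient of $A \otimes B$ contains a nonzero
projection.
\end{lem}

\begin{proof}
Let $J \subsetneqq A \otimes B$ be an ideal.
Let $I$ be the largest ideal of $A$ such that $I \otimes B \subset J$.
Then $I \neq A$, so there is a nonzero projection $p \in A / I$.
Let $I' \supset I$ be the ideal such that $I' / I$ is generated by~$p$.
By maximality, $I' \otimes B \not\subset J$.

Let $M$ be the largest ideal of $B$ such that $I' \otimes M \subset J$.
Then $M \neq B$, so there is a nonzero projection $q \in B / M$.
Let $M' \supset M$ be the ideal such that $M' / M$ is generated by~$q$.
We have
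\[
I' \otimes M' \not\subset J
\qquad \text{and} \qquad
I \otimes M' + I' \otimes M \subset J.
\]
Apply Proposition \ref{P_Ideals}(\ref{P_Ideals_3}) to $I' \otimes M'$.
It shows that the map $I' \otimes M' \to (A \otimes B) / J$ induces a
nonzero homomorphism
\[
(I' / I) \otimes (M' / M) \to (A \otimes B) / J.
\]
The projection $p \otimes q$ is full in the domain, so its image is
nonzero.
\end{proof}

\begin{thm}\label{T_WIP}
Let $A$ and $B$ be C*-algebras with the weak ideal property, one of
which is exact. Then $A \otimes B$ has the weak ideal property.
\end{thm}

\begin{proof}
We may assume that $A$ and $B$ are stable.
Let $J \subsetneqq J'$ be ideals in $A \otimes B$.
By Proposition \ref{P_Ideals}(\ref{P_Ideals_1}), there is a product
ideal $I_1 \otimes I_2$ which is contained in $J'$ but not in~$J$.
Lemma~\ref{L_Proj}, applied to $I_1$ and~$I_2$, gives a nonzero
projection in the image of $I_1 \otimes I_2$ in $J' / J$.
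\end{proof}

\begin{thm}\label{T_SP}
Let $A$ and $B$ be C*-algebras with residual~(SP), one of which is
exact. Then $A \otimes B$ has residual~(SP).
\end{thm}

\begin{proof}
Let $J \subset A \otimes B$ be an ideal, let $\kappa$ be the quotient
map, and let $d \in (A \otimes B)_+$ satisfy $\kappa (d) \neq 0$.
We must find a nonzero projection in $\her (\kappa (d))$.
Proposition \ref{P_Ideals}(\ref{P_Ideals_2}) and Lemma~\ref{L_Local}
provide $a \in A_+$ and $b \in B_+$ such that $a \otimes b \precsim d$
and $a \otimes b \notin J$.

Every subquotient of $\her (a)$ is isomorphic to a hereditary
subalgebra of a quotient of~$A$, and similarly for $\her (b)$.
So Lemma~\ref{L_Proj} applies to $\her (a)$ and $\her (b)$.
It gives a nonzero projection $p$ in
$\kappa (\her (a) \otimes \her (b))$.
Then $p \precsim \kappa (a \otimes b) \precsim \kappa (d)$.
Therefore $p$ is Murray--von Neumann equivalent to a projection in
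$\her (\kappa (d))$.
\end{proof}

Exactness cannot be omitted from either theorem.
Example~3.3 of~\cite{PP} gives two C*-algebras of real rank zero whose
minimal tensor product does not have topological dimension zero.
Real rank zero implies residual~(SP), which implies the weak ideal
property, and this in turn implies topological dimension zero by
Theorem~1.8 of~\cite{PP}.

\end{document}
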